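# The Gross–Sullivant bound by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Sullivant proved that a graph whose edges are independent in the $(n-1)$-dimensional generic rigidity matroid has maximum likelihood threshold at most $n$. We prove this by writing down the required positive definite matrix. Its entries come from one linear system, and it is positive definite by completing a square. The proof uses no determinantal varieties, matroid operations or convex duality.

## 1. The theorem and its earlier proofs

Let $G=([m],E)$ be a simple graph, and let $P\in\mathbb R^{n\times m}$ have columns $p_1,\dots,p_m$. The rows of $P$ are $n\ge1$ observations of $m$ variables. A *completion* for $P$ is a symmetric $m\times m$ matrix $\Sigma$ with
$$\Sigma_{ij}=p_i\cdot p_j\qquad\text{whenever } i=j \text{ or } ij\in E.$$
The *maximum likelihood threshold* $\operatorname{mlt}(G)$ is the least $n$ such that almost every $P\in\mathbb R^{n\times m}$ has a positive definite completion [7, §1]. By Dempster [5], this is the least sample size for which the maximum likelihood estimate exists almost surely in the centred Gaussian graphical model of $G$.

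The set $E$ is *independent in the $d$-dimensional generic rigidity matroid* if the polynomials $|q_i-q_j|^2$, $ij\in E$, in the coordinates of $q_1,\dots,q_m\in\mathbb R^d$ are algebraically independent.

**Theorem 1** (Gross–Sullivant [7, Theorem 1.1]). *If $E$ is independent in the $(n-1)$-dimensional generic rigidity matroid, then $\operatorname{mlt}(G)\le n$.*

The *rigidity matrix* $R(q)$ is the matrix of the linear map
$$(v_1,\dots,v_m)\longmapsto\big((q_i-q_j)\cdot(v_i-v_j)\big)_{ij\in E},\qquad v_i\in\mathbb R^d.$$
We use the hypothesis of Theorem 1 only in the following form.

> **(I)** There is a nonzero polynomial $g$ such that the rows of $R(q)$ are linearly independent whenever $g(q)\ne0$.

In rigidity theory, (I) is the usual definition of independence. It follows from the algebraic definition above by the classical Jacobian criterion, which [7] quotes and which we prove in the appendix.

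### Earlier proofs

1. Gross and Sullivant [7] pass through the *generic completion rank* $\operatorname{gcr}(G)$. They identify the rigidity matroid with a contraction of the algebraic matroid of symmetric matrices of bounded rank. They then apply Uhler's theorem $\operatorname{mlt}(G)\le\operatorname{gcr}(G)$ [11, Theorem 3.3]. Uhler's proof compares the dimension of a projected determinantal variety with that of the boundary of the projected positive definite cone.

2. Blekherman and Sinn [3, §1] reprove Uhler's inequality using tangent spaces, by Terracini's lemma and generic smoothness. They also give a dual description using the separation theorem. Homs, Kuznetsova and Stolz [8, §3] give a recent variant of the dual argument. To obtain Theorem 1 from either paper, one still needs the passage from rigidity to $\operatorname{gcr}$.

3. Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran [2] characterize $\operatorname{mlt}(G)$ exactly in terms of positive semidefinite equilibrium stresses. Theorem 1 is a corollary. See [1] for a survey.

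The shortest proof of Theorem 1 that I can extract from this literature argues by contradiction. It separates the affine space of completions from the positive definite cone. Self-duality of the semidefinite cone then gives a nonzero positive semidefinite matrix $K$, supported on the diagonal and the edges, with $\operatorname{tr}(KP^TP)=0$. One deduces that $PK=0$, rescales the columns of $P$, and recognizes the rescaled $K$ as a nonzero equilibrium stress. This contradicts (I).

### What is new

The contribution is formula (2) below and the direct proof it gives. I have not seen this formula in earlier work. We keep the rescaling and condition (I), and replace the rest of the argument by two identities, (3) and (4), each checked by multiplying out. The earlier proofs show that a positive definite completion exists. This one exhibits a completion as a rational function of the data.

The ingredients have precedents. The rescaling is the one used in [7]. The substitution behind (3) is an inhomogeneous form of Pogorelov's transfer of infinitesimal motions between Euclidean space and the sphere (see [10]), and it does the work of the column operations in [7]. Identity (4) is an explicit case of Finsler's lemma [6] and of the tangent space criterion in [3, §1]. None of these results is assumed.

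## 2. The proof

The idea is to choose velocities that increase all squared edge lengths at the same rate. Their effect on the non-edges tells us how to change the free entries of $P^TP$.

**Theorem 2.** *Let $p_i=\lambda_i(q_i,1)$ with $\lambda_i\ne0$ and $q_i\in\mathbb R^{n-1}$. Suppose that $v_1,\dots,v_m\in\mathbb R^{n-1}$ satisfy*
$$(q_i-q_j)\cdot(v_i-v_j)=1\qquad\text{for all } ij\in E. \tag{1}$$
*Then, for all sufficiently small $t>0$, the matrix*
$$\Sigma_{ii}=|p_i|^2,\qquad \Sigma_{ij}=p_i\cdot p_j+t\lambda_i\lambda_j\big[(q_i-q_j)\cdot(v_i-v_j)-1\big]\quad(i\ne j) \tag{2}$$
*is a positive definite completion for $P$.*

*Proof.* By (1), $\Sigma$ is a completion. Dividing its $i$th row and $i$th column by $\lambda_i$ does not affect positive definiteness, so we may assume that every $\lambda_i=1$.

Let $A$ be the $n\times m$ matrix with columns $a_i=(v_i,\ \tfrac12-q_i\cdot v_i)$. Then $p_i\cdot a_j=\frac12+(q_i-q_j)\cdot v_j$, and so
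$$p_i\cdot a_j+p_j\cdot a_i=1-(q_i-q_j)\cdot(v_i-v_j)\qquad\text{for all } i,j. \tag{3}$$
Therefore
$$\begin{aligned}\Sigma&=P^TP+t\,(I-P^TA-A^TP)\\&=(P-tA)^T(P-tA)+t\,(I-tA^TA).\end{aligned} \tag{4}$$
In the last line, the first term is positive semidefinite, and the second is positive definite for small $t>0$. $\square$

*Proof of Theorem 1.* Let $\lambda_i$ be the last coordinate of $p_i$. For almost every $P$, all the $\lambda_i$ are nonzero and, writing $p_i=\lambda_i(q_i,1)$, we have $g(q)\ne0$. Indeed, the exceptions are zeros of $(\lambda_1\cdots\lambda_m)^{1+\deg g}\,g(q)$, which is a nonzero polynomial in the entries of $P$. By (I), the linear system (1) then has independent rows, so it has a solution. Apply Theorem 2. $\square$

## 3. By-products

Nothing in this section is needed for Theorem 1.

### An explicit completion

Put $\alpha=\sum_i|a_i|^2$. By Cauchy–Schwarz, $|Ax|^2\le\alpha|x|^2$, so $t=1/(1+\alpha)$ is small enough. If $R=R(q)$ has independent rows, then $v=R^T(RR^T)^{-1}\mathbf 1$ solves (1).

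With these choices, $\Sigma$ is a rational function of $P$ with rational coefficients. It is defined and positive definite whenever all $\lambda_i\neq0$ and $\det(RR^T)\ne0$. The construction and its verification are valid over any ordered field. The matrix $\Sigma/n$ is a feasible starting value of the kind needed by dual algorithms for the maximum likelihood estimate; see [9] for that problem.

For example, take the path with edges $12$ and $23$, with $n=2$, $\lambda_i=1$ and $q=v=(-1,0,1)$. Then $t=4/15$ and
$$P^TP=\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix},\qquad \Sigma=\begin{pmatrix}2&1&4/5\\1&1&1\\4/5&1&2\end{pmatrix}.$$
The first matrix is singular. The second has leading principal minors $2$, $1$ and $24/25$.

### Existence of the estimate

The statistical form of Theorem 1 follows without quoting Dempster's theorem. The estimate of the inverse covariance matrix maximizes
$$\ell(K)=\log\det K-\tfrac1n\operatorname{tr}(KP^TP)$$
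over positive definite $K$ whose off-diagonal entries vanish outside $E$. Let $\Sigma$ be a positive definite completion, with least eigenvalue $nc>0$. For such $K$ we have $\operatorname{tr}(KP^TP)=\operatorname{tr}(K\Sigma)\ge nc\operatorname{tr}K$. Hence
$$\ell(K)\le\sum_i(\log\kappa_i-c\kappa_i),$$
where the $\kappa_i$ are the eigenvalues of $K$. Each summand is bounded above and tends to $-\infty$ as $\kappa_i\to0$ or $\kappa_i\to\infty$. So the set of feasible $K$ with $\ell(K)\ge\ell(I)$ is compact, and the maximum is attained.

### The generic completion rank

The intermediate results of the original proof can also be recovered. The number $\operatorname{gcr}(G)$, called the rank of $G$ in [7], is the least $n$ for which the polynomials
$$p_i\cdot p_j\qquad(i=j\text{ or }ij\in E) \tag{5}$$
on $\mathbb R^{n\times m}$ are algebraically independent.

**Proposition 3** (Gross–Sullivant [7]). *The polynomials (5) are algebraically independent if and only if $E$ is independent in the $(n-1)$-dimensional generic rigidity matroid.*

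*Proof.* The differential of (5) at $P$ is the map $A\mapsto(p_i\cdot a_j+p_j\cdot a_i)$. By Lemma 5 in the appendix, it suffices to show, for $p_i=\lambda_i(q_i,1)$ with all $\lambda_i\ne0$, that this map is onto exactly when $R(q)$ is onto. Rescaling the columns of both $P$ and $A$, we may assume that every $\lambda_i=1$.

Any vector $a_i\in\mathbb R^n$ can be written uniquely as $(v_i,\ c_i-q_i\cdot v_i)$. As in (3),
$$p_i\cdot a_j+p_j\cdot a_i=c_i+c_j-(q_i-q_j)\cdot(v_i-v_j).$$
The diagonal values $2c_i$ can be prescribed freely. Once they are fixed, the edge values can be prescribed freely exactly when $R(q)$ is onto. $\square$

Proposition 3 and Theorem 1 together give Uhler's inequality $\operatorname{mlt}(G)\le\operatorname{gcr}(G)$.

### Beyond independent graphs

For any $P$, the right side of (4) is a positive definite completion for small $t>0$ as soon as $A$ satisfies
$$p_i\cdot a_j+p_j\cdot a_i=\delta_{ij}\qquad(i=j\text{ or }ij\in E). \tag{6}$$
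This also gives a short proof of a bound of Blekherman and Sinn. The use of quadrics for bipartite frameworks goes back to Bolker and Roth [4].

**Proposition 4** (Blekherman–Sinn [3]). *If $G$ is bipartite and $m\le\binom{n+1}2$, then $\operatorname{mlt}(G)\le n$.*

*Proof.* Let $\varepsilon_i=\pm1$ indicate the side containing vertex $i$. The matrices $pp^T$ span the space of symmetric $n\times n$ matrices. So $p_1p_1^T,\dots,p_mp_m^T$ are linearly independent for some $P$, and hence for almost every $P$. For such $P$, choose a symmetric $B$ with $p_i^TBp_i=\varepsilon_i/2$ for all $i$, and put $a_i=\varepsilon_iBp_i$. Then
$$p_i\cdot a_j+p_j\cdot a_i=(\varepsilon_i+\varepsilon_j)\,p_i^TBp_j,$$
which gives (6). $\square$

In particular $\operatorname{mlt}(K_{5,5})\le4$, although $K_{5,5}$ has $25>3\cdot10-6$ edges and is therefore dependent in dimension $3$.

## Appendix: the Jacobian criterion

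We include the standard proof so that the paper is self-contained under either definition of the rigidity matroid. The gradient of $|q_i-q_j|^2$ is twice row $ij$ of $R(q)$, so the first statement below gives (I). The converse is used only in Proposition 3.

**Lemma 5.** *If $f_1,\dots,f_k\in\mathbb R[x_1,\dots,x_N]$ are algebraically independent, then their gradients are linearly independent outside the zero set of some nonzero polynomial. Conversely, if their gradients are linearly independent at one point, then $f_1,\dots,f_k$ are algebraically independent.*

*Proof.* Any $N+1$ polynomials in $N$ variables are algebraically dependent, because the $\binom{D+N+1}{N+1}$ monomials of degree at most $D$ in them lie in a space of dimension $O(D^N)$. So the given list extends to a maximal algebraically independent list $f=(f_1,\dots,f_s)$ with $s\le N$.

By maximality, for each $r\in[N]$ there is a nonzero polynomial $F_r(y_1,\dots,y_s,z)$ with $F_r(f,x_r)=0$. Choose it of least degree in $z$. This degree is positive because $f$ is algebraically independent. By minimality, $g_r=(\partial F_r/\partial z)(f,x_r)$ is a nonzero polynomial in $x$. Differentiating $F_r(f,x_r)=0$ gives
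$$g_r\,e_r=-\sum_{l=1}^s\frac{\partial F_r}{\partial y_l}(f,x_r)\,\nabla f_l,$$
where $e_r$ is the $r$th coordinate vector. Wherever $g_1\cdots g_N\ne0$, the $s\le N$ gradients therefore span $\mathbb R^N$, and so they are linearly independent.

For the converse, the image of $(f_1,\dots,f_k)$ contains a nonempty open set by the inverse function theorem, and no nonzero polynomial vanishes on such a set. $\square$
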